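\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\title{The Advantage over Random for Bounded Occurrence\\ Ordering $k$-CSPs Can Be Approximated within $B^{2/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\val}{value}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Avg}{\text{\sc Avg}}
\newcommand{\Opt}{\text{\sc Opt}}
\newcommand{\Alg}{\text{\sc Alg}}
\newcommand{\Wst}{\text{\sc Worst}}
\newcommand{\Sdp}{\text{\sc Sdp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\spn}[1]{\|#1\|_{\mathrm{sp}}}
\newcommand{\loc}[1]{\|#1\|_{\mathrm{loc}}}
\newcommand{\Frame}{\par\medskip\hrule\vspace{1pt}\hrule\medskip}

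\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\begin{document}
\maketitle

\begin{abstract}
We study ordering $k$-CSPs with arbitrary payoffs in which every vertex occurs in at most $B$ constraints. For every fixed $k$, we give a randomized polynomial-time algorithm whose expected value satisfies
$$\Alg\ge \Avg+\frac{\Opt-\Avg}{O_k(B^{2/3})}.$$
Here $\Opt$ is the optimum and $\Avg$ is the mean value of a random ordering. The previous guarantee, due to Makarychev (2013), had $B^{k+2}$ in place of $B^{2/3}$. The new dependence on $B$ is optimal for every $k\ge 8$: it is NP-hard to approximate $\Opt-\Avg$ within a factor $cB^{2/3}$, for an absolute constant $c>0$.
\end{abstract}

\section{Introduction}

\textbf{Overview.} In an ordering constraint satisfaction problem of arity $k$, we arrange a set of vertices on a line. Each constraint looks at the relative order of at most $k$ vertices and pays an amount determined by that order. We want to maximize the total payoff. Maximum Acyclic Subgraph ($k=2$) and Betweenness ($k=3$) are the standard examples. Under the Unique Games Conjecture, no efficient algorithm improves on the approximation ratio of a random ordering by a constant (Guruswami, H{\aa}stad, Manokaran, Raghavendra and Charikar, 2011).

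The picture changes if each variable occurs in at most $B$ constraints. One can then hope to recover a fraction of the \emph{advantage over random}, $\Opt-\Avg$, that depends only on $k$ and $B$. For CSPs over a fixed domain, H{\aa}stad (2000) recovered an $\Omega_k(1/B)$ fraction, and Trevisan (2001) showed that it is hard to recover more than $O(1/\sqrt B)$. Barak et al.\ (2015) reached $\Omega_k(1/\sqrt B)$ for Max $k$XOR with odd $k$ and for triangle-free Boolean instances.

For orderings, the algorithm of Berger and Shor (1990) gives the fraction $\Omega(1/\sqrt B)$ when $k=2$. Guruswami and Zhou (2012) obtained $\Omega(1/B)$ when $k=3$, and also beat the random ordering for monotone constraints of any arity. Makarychev (2013) handled all ordering CSPs. He proved that local search achieves
\begin{equation}\label{eq:old}
\Alg\ge\Avg+\frac{\Opt-\Avg}{O_k(B^{k+2})},
\end{equation}
and left open the right dependence on $B$. Later, Makarychev, Makarychev and Zhou (2015) showed that deciding whether $\Opt\ge\Avg+t$ is fixed-parameter tractable for every $k$. To our knowledge, (\ref{eq:old}) is still the best published guarantee for general $k$.

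\medskip
\textbf{Our results.} We replace $B^{k+2}$ in (\ref{eq:old}) by $B^{2/3}$, for every $k$ and with no assumption on the payoffs (Theorem~\ref{thm:main}). We also prove a matching NP-hardness result for every $k\ge8$ (Theorem~\ref{thm:hard}). Thus $2/3$ is the best exponent that can hold for all arities, and Trevisan's barrier $\sqrt B$ cannot be reached. Our algorithm runs in polynomial time for fixed $k$, but it is much slower than local search.

\medskip
\textbf{Techniques.} Put $d\approx B^{1/3}$ and call a set of vertices \emph{heavy} if it lies in more than about $d^2$ constraints. We split the objective into three parts. The first is a quadratic form in the internal orders of heavy sets. A vertex lies in only $O(d)$ heavy sets, so a semidefinite program for this part can be rounded with a loss of $d^2$. The second part records how two heavy sets interleave. We gain on it by moving vertices inside windows of length about $1/d$, which can be done without disturbing any heavy set. The third part is everything else. Here we gain a $1/d^2$ fraction of its total weight. The difficulty is to do this without losing on the quadratic part, whose weight may be far larger. We define two norms in which all side effects of our moves are small, and show that every direction of bounded norm can be exploited.

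Several ingredients come from earlier work. Orderings were encoded by buckets by Charikar, Makarychev and Makarychev (2007), Guruswami and Zhou (2012), and Makarychev (2013), among others. The window step is a restricted form of Makarychev's local move. Lemma~\ref{lem:tilt} develops the approach of Barak et al.\ (2015), who bias each variable according to its local field and choose the size of the bias so as to control higher-order terms. We round the semidefinite program by a truncated random projection, as did Charikar and Wirth (2004). The iterated truncation in Lemma~\ref{lem:trunc} is a known device; see Haagerup and Musat (2007).

\section{Preliminaries}\label{sec:prelim}

We fix $k\ge2$. The constants hidden in $\lesssim$, $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$. We write $h^S=\prod_{u\in S}h_u$. If $y$ is a polynomial of degree at most $D$ in independent uniform signs, then
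\begin{equation}\label{eq:hyper}
\|y\|_p\le (p-1)^{D/2}\|y\|_2\quad(p\ge2),\qquad \|y\|_2\le e^D\,\E|y|;
\end{equation}
see O'Donnell (2014, Theorems 9.21 and 9.22).

\medskip
\textbf{Instances.} An instance $(V,\cC)$ is a set of vertices and a list of constraints. A constraint $C$ is a nonnegative function, given by a table, of the relative order of a set $T_C$ of at most $k$ vertices. Each vertex belongs to at most $B$ of the sets $T_C$. We may assume that it belongs to at least one, and that $B\le|\cC|$. For an ordering $\pi$, let $\val(\pi)=\sum_C C(\pi)$. The maximum, mean and minimum of this function are $\Opt$, $\Avg$ and $\Wst$. Let $\cT$ be the family of nonempty subsets of the sets $T_C$.

Let $g_W(\sigma)$ be the expected value of the ordering that starts with the set $W$, arranged according to $\sigma$, and continues with all other vertices in random order. For an order $\sigma$ of $T$, let
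$$f_T(\sigma)=\sum_{W\subseteq T}(-1)^{|T\setminus W|}g_W(\sigma).$$
If $w\in T\setminus T_C$, the contributions of $C$ to the summands $W\setminus\{w\}$ and $W\cup\{w\}$ cancel. So $f_T=0$ for nonempty $T\notin\cT$, and M\"obius inversion gives
\begin{equation}\label{eq:decomp}
\val(\pi)=\Avg+\sum_{T\in\cT}f_T(\pi).
\end{equation}
For distinct $u,v\in T$ and an order $\sigma$ of $T\setminus\{v\}$, let $\sigma^{vu}$ and $\sigma^{uv}$ be obtained by inserting $v$ immediately before and immediately after $u$. Define the \emph{jump} $J^T_{uv}(\sigma)=f_T(\sigma^{vu})-f_T(\sigma^{uv})$.

\medskip
\textbf{Heavy sets.} Let $X$ be a set of variables. Let $\cF$ be a family of nonempty subsets of $X$ of size at most $k$, called \emph{terms}, which contains all singletons and is closed under taking nonempty subsets. Suppose that each variable lies in at most $d^3$ terms, where $d>1$. For nonempty $Z\subseteq X$, put
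$$N_Z=d^3\ \text{ if }|Z|=1,\qquad N_Z=\max\big(d^2,\ \#\{S\in\cF:S\supseteq Z\}\big)\ \text{ otherwise}.$$
The set $Z$ is \emph{heavy} if $N_Z>d^2$, and \emph{light} otherwise. Enlarging $Z$ cannot increase $N_Z$, so nonempty subsets of heavy sets are heavy. By double counting, for every variable $u$,
\begin{equation}\label{eq:few}
\sum_{\text{heavy }A\ni u}N_A\le 2^kd^3.
\end{equation}
In particular, $u$ lies in $O(d)$ heavy sets.

Variables $u$ and $v$ \emph{touch} if $\{u,v\}$ is heavy; this includes the case $u=v$. Each variable touches $O(d)$ variables. Two sets touch if an element of one touches an element of the other. The \emph{components} of a set are the connected components of the touching graph restricted to that set. A term is \emph{quadratic} if it has exactly two components and both are heavy. Every nonempty subset of a heavy or quadratic term is heavy or quadratic. For a polynomial $F(h)=\sum_{S\in\cF}c_Sh^S$, define
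$$L=\sum_{S\text{ not quadratic}}|c_S|,\qquad
\Sdp=\max\sum_{S=A\cup A'\text{ quadratic}}c_S\ip{w_A,w_{A'}}.$$
Here $A,A'$ are the components of $S$, and the maximum is over vectors $w_A$ of length at most $1$ indexed by heavy sets.

\medskip
\textbf{The bucket polynomial.} Take $k+1$ buckets. Independently put each vertex $v$ in bucket $j\in[k]$ with probability $p_{v,j}$, and in the last bucket with the remaining probability. Sort the vertices by bucket, breaking ties at random. The expected value of this ordering is a polynomial $P(p)$, affine in $(p_{v,1},\dots,p_{v,k})$ for each $v$.

For $i:T\to[k]$, let $\hat P(T,i)$ be the coefficient of $\prod_{v\in T}p_{v,i(v)}$. It is the alternating sum, over $W\subseteq T$, of the expected values obtained by putting each $v\in W$ in bucket $i(v)$ and all other vertices in the last bucket. Hence
\begin{equation}\label{eq:coef}
\hat P(T,i)=\E f_T(\sigma),\quad\text{where $\sigma$ sorts $T$ by $i$ and breaks ties at random.}
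\end{equation}
For $h\in[-1,1]^{V\times[k]}$, set
$$p_{v,j}(h)=\frac1{k+1}+\frac{h_{v,j}}{k(k+1)},\qquad F(h)=P(p(h))-\Avg.$$
Then $F(0)=0$. We apply the definitions above to $F$, with $X=V\times[k]$, with the terms $(T,i)=\{(v,i(v)):v\in T\}$ for $T\in\cT$, and with $d^3=(k+1)^{k-1}B$. The number $N_{(T,i)}$ does not depend on $i$. So the words heavy, touch, component and quadratic also make sense for vertices and sets of vertices.

\section{Algorithm}

The algorithm produces one ordering from the buckets and another from much shorter windows. Below, $K$ is a sufficiently large constant depending on $k$.

\Frame
\noindent\textbf{Two-Scale Algorithm}

\smallskip
\noindent\textbf{Input:} an instance $(V,\cC)$. \qquad\textbf{Output:} an ordering of $V$.
\begin{enumerate}
\item Apply Theorem~\ref{thm:poly} to $F$ to get a point $h$. Sample an ordering $\pi_1$ using the bucket probabilities $p(h)$.
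\item Cut $[0,1]$ into $q=\lceil Kd\rceil$ equal windows and give each vertex an independent random window. Two distinct vertices \emph{collide} if they get the same window. A vertex is \emph{free} if it collides with no vertex that it touches.
\begin{itemize}
\item Let $D_u$ be the sum of $J^T_{uv}$ over all $v$ not touching $u$ and all $T\in\cT$ in which $\{u,v\}$ is the only colliding pair. Each jump is evaluated at the order given by the windows.
\item Let $\eta_u=\sgn D_u$ if $u$ is free, and $\eta_u=0$ otherwise. Independently for each $u$, choose the right half of its window with probability $(1+\eta_u)/2$ and the left half otherwise, and put $u$ at a uniform point of that half. Let $\pi_2$ be the resulting ordering.
\end{itemize}
\item Return the better of $\pi_1$ and $\pi_2$.
\end{enumerate}
\Frame

\begin{theorem}\label{thm:main}
For every fixed $k$, the Two-Scale Algorithm runs in polynomial time. On every $B$-bounded occurrence instance of an ordering $k$-CSP, its output $\pi$ satisfies
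$$\E\val(\pi)\ge\Avg+\frac{\Opt-\Avg}{O_k(B^{2/3})}.$$
\end{theorem}

\begin{remark}
The proof of (\ref{eq:old}) compares the gain with $\Opt-\Wst$. For $k\ge4$, no such comparison can give a factor $o(B)$. Indeed, take Max Cut on the complete graph $K_{B+1}$ (cf.\ Barak et al., 2015) and encode each bit by the order of two vertices. Then $\Opt-\Avg=O(B)$, while $\Opt-\Wst=\Omega(B^2)$.
\end{remark}

\begin{proof}
Let $G_j=\E\val(\pi_j)-\Avg$. Theorem~\ref{thm:poly}, proved in the next section, says that step~1 takes polynomial time and that
\begin{equation}\label{eq:G1}
G_1\gtrsim (L+\Sdp)/d^2.
\end{equation}
For a quadratic set $T$, let $\operatorname{osc}(T)$ be the maximum of $|f_T(\sigma)-f_T(\sigma')|$ over orders $\sigma,\sigma'$ that agree on each component of $T$. Let $\Lambda$ be the sum of these numbers. We will prove that
\begin{align}
\Opt-\Avg&\lesssim \Sdp+L+\Lambda,\label{eq:upper}\\
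G_2&\ge\Omega(\Lambda/d^2)-O(L/d^2).\label{eq:G2}
\end{align}
The three bounds give $\Opt-\Avg\lesssim d^2\max(G_1,G_2)$, as required.

\medskip
I. We prove (\ref{eq:upper}). Let $\cT'$ consist of the sets in $\cT$ that are neither heavy nor quadratic. By (\ref{eq:coef}), each value of $f_T$ is a coefficient $\hat P(T,i)$. Substituting $h_{v,j}=k(k+1)p_{v,j}-k$ in $F$ shows that $|\hat P(T,i)|\lesssim\sum_{S\supseteq(T,i)}|c_S|$. If $T\in\cT'$, none of these $S$ is quadratic. Thus
\begin{equation}\label{eq:rest}
\sum_{T\in\cT'}\|f_T\|_\infty\lesssim L.
\end{equation}

Let $\pi^*$ be an optimal ordering. Define a linear functional $\mu$ on the span of $1$ and the monomials $p^S$, $S\in\cF$, as follows. Put $\mu(1)=1$. For heavy $T$, put $\mu(p^{(T,i)})=1$ if $i(v)$ is the rank of $v$ within $T$ under $\pi^*$ for all $v\in T$, and $0$ otherwise. For a quadratic term with components $A,A'$, put $\mu(p^{A\cup A'})=\mu(p^A)\mu(p^{A'})$. On all other monomials, put $\mu=0$.

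By (\ref{eq:coef}), a heavy set $T$ contributes $f_T(\pi^*)$ to $\mu(P)$. A quadratic set $T$ contributes a number within $\operatorname{osc}(T)$ of $f_T(\pi^*)$. So (\ref{eq:decomp}) and (\ref{eq:rest}) give
$$\sum_Sc_S\,\mu(h^S)=\mu(P)-\Avg\ge\Opt-\Avg-\Lambda-O(L).$$
Expanding $h^S$ in the variables $p$, we see that $|\mu(h^S)|\lesssim1$ for all terms, and that $\mu(h^{A\cup A'})=\mu(h^A)\mu(h^{A'})$ for quadratic terms. After scaling by a constant, the numbers $\mu(h^A)$ form a one-dimensional solution of the semidefinite program. So the left hand side is at most $O(\Sdp+L)$.

\medskip
II. We turn to (\ref{eq:G2}). In parts II and III, the hidden constants do not depend on $K$ until we fix $K$ at the end. For a quadratic set $T$ with components $A,A'$, let $f'_T(\sigma)$ be the value of $f_T$ at the order $\sigma|_A$ followed by $\sigma|_{A'}$. Put $R_T=f_T-f'_T$ for quadratic $T$, $R_T=f_T$ for $T\in\cT'$, and $R_T=0$ for heavy $T$. Then
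$$\sum_T\|R_T\|_\infty\lesssim\Lambda+L.$$
The function $\val-\sum_TR_T$ depends only on the relative orders of touching pairs. If $u$ and $v$ do not touch, then $J^T_{uv}$ is also the jump of $R_T$.

Fix the windows, and compare $\pi_2$ with the ordering obtained by taking all $\eta_u=0$. Averaged over the windows, the latter is uniformly random. If two touching vertices collide, both have $\eta=0$. So the joint distribution of the orders of touching pairs is the same in the two experiments, and only the $R_T$ matter.

If $T$ has no colliding pair, $R_T$ is unchanged. Suppose that $\{u,v\}$ is its only colliding pair. Then $u$ follows $v$ with probability $1/2+(\eta_u-\eta_v)/4$. So the expectation of $R_T$ changes by $(\eta_uJ^T_{uv}+\eta_vJ^T_{vu})/4$ if $u$ and $v$ do not touch, and by $0$ if they do. Finally, $T$ has two or more colliding pairs with probability $O(q^{-2})$. Therefore
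\begin{equation}\label{eq:window}
G_2\ge\frac14\sum_u\E\big[|D_u|\cdot\mathbf 1(u\text{ is free})\big]-O\Big(\frac{\Lambda+L}{q^2}\Big).
\end{equation}

\medskip
III. Fix $u$. In this part, $v$ ranges over the vertices that do not touch $u$. For large $K$, with probability $\Omega(1)$ the vertex $u$ is free and its window lies inside $[1/4,3/4]$. Condition on this event and on the window of $u$. The other windows can now be generated as follows. For every $w\ne u$, choose a uniform point $y_w$ outside the window of $u$. Independently include each $v$ in a set $U$ with probability $1/q$. Vertices of $U$ get the window of $u$, and every other $w$ gets the window of $y_w$.

Let $y_u$ be the center of the window of $u$. Put $J_v(y)=\sum_{T\ni u,v}J^T_{uv}(y)$, where the jumps are evaluated at the order given by $y$, and put $\tilde D=\sum_{v\in U}J_v(y)$. The summands indexed by $(v,T)$ in $D_u$ and $\tilde D$ differ only if $v\in U$ and $T$ has another colliding pair. Hence
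\begin{equation}\label{eq:ideal}
\E|D_u-\tilde D|\lesssim q^{-2}\sum_{T\ni u}\|R_T\|_\infty.
\end{equation}

Cut the part of $[0,1]$ to the left of the window into $k$ equal buckets, and the part to its right into $k+1$ equal buckets. A point $y_w$ falls in bucket $j$ with probability $\bar p_j\ge\gamma:=1/(4k+4)$. Let $P_v(p)$ be the expectation of $J_v$ when $y_w$ instead falls in bucket $j\le2k$ with probability $p_{w,j}$, and otherwise in the last bucket, and is uniform inside its bucket.

Every value $J^T_{uv}(\sigma)$ is a coefficient of $P_v$. To see this, assign the vertices of $T\setminus\{u,v\}$ to distinct buckets among the first $2k$ so that, together with $u$, they appear in the order $\sigma$. Put a subset $W$ of them in their assigned buckets, and all remaining $y_w$, $w\neq u$, in the last bucket. By (\ref{eq:decomp}), the expectation of $J_v$ is then
$$g_{W\cup\{u,v\}}(\sigma^{vu})-g_{W\cup\{u,v\}}(\sigma^{uv}).$$
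The alternating sum of these numbers over $W$ is the coefficient of the corresponding monomial. It equals $J^T_{uv}(\sigma)$, because the sets that miss $u$ or $v$ cancel in the definition of the jump.

Substitute $p_{w,j}=\bar p_j+\gamma\xi_{w,j}/(2k)$ in $P_v$. Call the resulting polynomial $F_v(\xi)$ and its coefficient vector $b_v$. The inverse substitution has bounded coefficients, so
$$\|b_v\|_1\gtrsim\sum_{T\ni u,v}\|J^T_{uv}\|_\infty.$$
The vector $b_v$ has $O(m_v)$ nonzero entries, where $m_v=\#\{T\in\cT:u,v\in T\}$. We have $m_v\le d^2$, since $\{u,v\}$ is light, and $\sum_vm_v\le kd^3$.

We may generate $y$ by first choosing uniform signs $\xi_{w,j}$ and then using the probabilities $p_{w,j}$. We may generate $U$ by first sampling a set $U'$ at rate $2/q$ and then keeping $v\in U'$ if a uniform sign $\zeta_v$ equals $1$. Then
$$\E[\tilde D\mid U',\zeta,\xi]=\frac12\sum_{v\in U'}(1+\zeta_v)F_v(\xi).$$
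For fixed $U'$, this is a polynomial of degree less than $k$ in $(\zeta,\xi)$. By (\ref{eq:hyper}) and Cauchy--Schwarz,
$$\E|\tilde D|\gtrsim\E\Big(\sum_{v\in U'}\|b_v\|_2^2\Big)^{1/2}
\gtrsim\E\,\frac{\sum_{v\in U'}\|b_v\|_1}{(1+\sum_{v\in U'}m_v)^{1/2}}
\gtrsim\frac1{qd}\sum_v\|b_v\|_1.$$
The last step is Jensen's inequality: given that a particular $v$ is in $U'$, the sum in the denominator has mean at most $d^2+2kd^3/q\lesssim d^2$.

Two orders of a quadratic set that agree on its components are joined by at most $k^2$ transpositions of consecutive non-touching vertices. So the sum of $\|J^T_{uv}\|_\infty$ over all $T$ and all non-touching $u,v\in T$ is $\Omega(\Lambda)$. Summing over $u$ and using (\ref{eq:window}) and (\ref{eq:ideal}), we get
$$G_2\ge\Omega\Big(\frac{\Lambda}{qd}\Big)-O\Big(\frac{\Lambda+L}{q^2}\Big).$$
For a sufficiently large constant $K$, this gives (\ref{eq:G2}).
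\end{proof}

\section{Theorem~\ref{thm:poly}}

\begin{theorem}\label{thm:poly}
Let $\cF$ be a family of terms as in Section~\ref{sec:prelim}, with each variable in at most $d^3$ terms, and let $F(h)=\sum_{S\in\cF}c_Sh^S$. There is a randomized algorithm, running in time polynomial in $d$ and the size of $F$, that finds $h\in[-1,1]^X$ with
$$\E F(h)\gtrsim (L+\Sdp)/d^2.$$
\end{theorem}

Here is the plan. We define a quantity $\Gamma\gtrsim L/d^2$ as the largest correlation of the coefficient vector $c$ with a unit vector in one of two norms. We split the maximizer into pieces and construct a random point $h$ for each piece. The mean of $F(h)$ is proportional to the correlation of $c$ with that piece, up to an error that is small compared with $\Gamma$. So one of these points gains $\Omega(\Gamma)$.

\medskip
\textbf{Two norms.} A \emph{tensor} of order $r$ is a function $\theta:X^r\to\R$. For $I\subseteq[r]$, the \emph{flattening} $\theta_I$ is the matrix with rows indexed by $X^I$ and columns by $X^{[r]\setminus I}$. It is \emph{proper} if $\varnothing\ne I\ne[r]$. We write $\|\theta_I\|$ for its operator norm, $\theta_z$ for its row $z$, and $|\theta_z|$ for the length of that row. When we write $N_z$, or say that tuples are heavy or touch, we refer to their sets of entries.

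The \emph{mass} of a collection of entries is the sum of their squares. A \emph{slice} consists of the entries with a given variable in a given position. A tensor is \emph{thin} if all slices have mass $O(1/d)$. Let $\ip{c,\theta}=\sum_zc_z\theta(z)$, where the sum is over tuples that list a term without repetitions. An array indexed by sets, or by pairs or triples of sets, is treated as $O(1)$ tensors: we split it according to the sizes of the sets and list each set in a fixed order.

Let $\spn\theta$ be the least $\lambda$ such that all proper flattenings have norm at most $\lambda$, all slices have mass at most $\lambda^2/d$, and $|\theta(z)|\le\lambda/\sqrt{N_z}$ for all $z$.

The \emph{anchor} $\alpha(S)$ of a heavy term $S$ is $S$ itself. The anchor of a quadratic term is its component $A$ with the smaller $N_A$; ties are broken arbitrarily. Other terms have no anchor. For an array $e=(e_S)_{S\in\cF}$, let $\loc e$ be the least $\lambda$ such that
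\begin{align}
\sum_{S\supseteq Z}e_S^2&\le\lambda^2N_Z/d^4&&\text{for all nonempty }Z,\label{eq:L1}\\
\sum_{S:\,\alpha(S)=A}e_S^2&\le\lambda^2/N_A&&\text{for all heavy }A.\label{eq:L2}
\end{align}
Define
$$\Gamma=\max\Big(\max_{\spn\theta\le1}\ip{c,\theta},\ \max_{\loc e\le1}\ip{c,e}\Big),$$
where $\theta$ ranges over tensors of all orders $r\le k$. A maximizer can be found by semidefinite programming.

Let $\tau_S=1/N_{\alpha(S)}$ for quadratic $S$, and $\tau_S=1/d^2$ for all other terms. At most $N_Z$ terms contain $Z$, so every array with $|e_S|\le\tau_S$ has $\loc e\lesssim1$. Consequently,
\begin{equation}\label{eq:tau}
L/d^2\le\sum_S\tau_S|c_S|\lesssim\Gamma.
\end{equation}

\begin{lemma}\label{lem:touch}
\emph{(a)} Every matrix $M$ satisfies $\|M\|^2\le\max_y\sum_{z:\,M(z,y)\ne0}|M_z|^2$.

\noindent Moreover, the following hold for a thin tensor $\theta$.

\emph{(b)} If $\theta_I(z,y)=0$ whenever $z$ does not touch $y$, then $\|\theta_I\|\lesssim1$.

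\emph{(c)} If $\|\theta_I\|\lesssim1$ and all nonzero rows and columns of $\theta_I$ are indexed by heavy tuples, then all proper flattenings have norm $O(1)$.

\emph{(d)} A bound $\|\theta_I\|\lesssim1$ survives erasing the entries in which the variables in two given positions touch.
\end{lemma}
\begin{proof}
For (a), sum the inequalities $(Mx)_z^2\le|M_z|^2\sum_{y:M(z,y)\ne0}x_y^2$ over $z$. In (b), the rows that touch a given column lie in $O(d)$ slices, so (a) applies. In (c), any proper flattening other than $\theta_I$ and its transpose separates two positions on the same side of $\theta_I$. Their variables touch, so (b) applies. In (d), we either erase whole rows or columns, or subtract a matrix covered by (b).
\end{proof}

\textbf{Rounding.} We need to turn low-degree polynomials in random signs into bounded random variables. Let $\Xi$ be a sample space of polynomial size on which the signs are $6k^3$-wise independent (Alon, Babai and Itai, 1986). By (\ref{eq:hyper}), polynomials of degree at most $k^2$ satisfy $\|y\|_{6k}\lesssim\|y\|_2$ on $\Xi$.

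\begin{lemma}\label{lem:trunc}
Let $y$ be a polynomial of degree at most $k^2$, and suppose that $\|y\|_2/M$ is at most a sufficiently small constant. Then one can compute $\tilde y:\Xi\to[-M,M]$ such that $\tilde y-y$ is orthogonal to all polynomials of degree at most $k^2$, and $\|\tilde y-y\|_{2k}\lesssim\|y\|_2^3/M^2$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto these polynomials in $L_2(\Xi)$. Put $y_0=y$ and $M_j=M/2^{j+1}$. Let $u_j$ be $y_j$ clipped to $[-M_j,M_j]$, and let $y_{j+1}=\Pi(y_j-u_j)$. Since $|y_j-u_j|\le|y_j|^3/M_j^2$, we have
$$\|y_{j+1}\|_2\le\|y_j-u_j\|_{2k}\lesssim\|y_j\|_2^3/M_j^2.$$
By induction, $\|y_{j+1}\|_2\le\|y_j\|_2/2$. Let $\tilde y=\sum_ju_j$. Then $|\tilde y|\le M$ and $\Pi\tilde y=\sum_j(y_j-y_{j+1})=y$. Finally, $\|\tilde y-y\|_{2k}\le\|y_0-u_0\|_{2k}+\sum_{j\ge1}\|y_j\|_{2k}\lesssim\|y\|_2^3/M^2$.
\end{proof}

For $s\ge1$, let $\cH_s$ be the family of heavy sets with $N_A\ge s^2d^2$. It is closed under taking nonempty subsets, and it is empty unless $s^2\le d$. A \emph{packing} is a family $\cP$ of disjoint members of $\cH_s$ whose union $\cup\cP$ is a term or is empty. We write $a^\cP=\prod_{A\in\cP}a_A$.

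\begin{lemma}\label{lem:round}
There is a constant $\varepsilon_0\in(0,1)$ and, for each $1\le s\le\sqrt d$, there are numbers $\lambda_\cP=O(1)$ such that

\emph{(i)} $\lambda_\cP=1$ if no two members of $\cP$ touch;

\emph{(ii)} $\lambda_\cP=0$ if some component of $\cup\cP$ belongs to $\cH_s$ but not to $\cP$;

\noindent and the following holds. Let $x_v$ $(v\in X)$ and $a_A$ $(A\in\cH_s)$ be polynomials of degree at most $k$ in random signs. Suppose that $|x_v|\le1/2$ and $\|a_A\|_2\le\varepsilon s\sqrt{N_A}/d^2$, where $\varepsilon\le\varepsilon_0$. Then one can efficiently sample $h\in[-1,1]^X$ such that, for every term $S$,
\begin{equation}\label{eq:round}
\E h^S=\sum_{\cP:\,\cup\cP\subseteq S}\lambda_\cP\,\E\big[a^\cP x^{S\setminus\cup\cP}\big]+O(\varepsilon^2s^6\tau_S).
\end{equation}
\end{lemma}
\begin{proof}
Mark each $A\in\cH_s$ independently with probability $N_A/(k2^{k+1}d^3)$. Let $\cM$ consist of the marked sets that are disjoint from all other marked sets. By (\ref{eq:few}), a marked set belongs to $\cM$ with probability at least $1/2$. So
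$$\rho_A:=\Pr(A\in\cM)\gtrsim N_A/d^3,\qquad \beta_\cP:=\Pr(\cP\subseteq\cM)/\rho^\cP\le2^k.$$

Suppose we are given numbers $\kappa_A$ with $|\kappa_A|\le M_A:=2^{-k}\rho_A$. Define a random vector $\zeta$ as follows. Outside $\cup\cM$ it is zero. Independently for each $A\in\cM$, choose $\zeta|_A\in\{\pm1/2\}^A$ so that $\zeta^A$ has mean $\kappa_A/\rho_A$, and uniformly subject to the value of $\zeta^A$. Products over nonempty proper subsets of $A$ then have mean zero. Hence, for every term $W$,
$$\E\zeta^W=\Phi_W(\kappa):=\sum_{\cP:\,\cup\cP=W}\beta_\cP\kappa^\cP.$$
The event $A\in\cM$ depends only on the marks of sets that intersect $A$, and no heavy set intersects two components of $W$. So $\Phi_W$ is the product of $\Phi_{W'}$ over the components $W'$ of $W$.

For $A\in\cH_s$, the polynomial $\Phi_A(\kappa)$ is $\kappa_A$ plus a polynomial in the $\kappa_Z$ with $Z\subsetneq A$. So we can solve the equations $\Phi_A(\kappa)=a_A$ by induction on $|A|$. We obtain $\kappa_A$ as a combination, with bounded coefficients, of the products $a^\cP$ with $\cup\cP=A$. Define $\lambda_\varnothing=1$, and define the other $\lambda_\cP$ by the formal identity $\Phi_W(\kappa)=\sum_{\cup\cP=W}\lambda_\cP a^\cP$. A component $W'\in\cH_s$ of $W$ contributes exactly the factor $a_{W'}$. This gives (i) and (ii).

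It remains to enforce $|\kappa_A|\le M_A$. The polynomial $\kappa_A$ has degree at most $k|A|$ in the signs. If $\cup\cP=A$ and $|\cP|\ge2$, then H\"older's inequality and (\ref{eq:hyper}) give
$$\|a^\cP\|_2\lesssim(\varepsilon s/\sqrt d)^{|\cP|}\le\varepsilon s^2/d\le\varepsilon s\sqrt{N_A}/d^2.$$
Thus $\|\kappa_A\|_2\lesssim\varepsilon s\sqrt{N_A}/d^2\lesssim\varepsilon M_A$. Lemma~\ref{lem:trunc} yields $\tilde\kappa_A=\kappa_A+\delta_A$ with $|\tilde\kappa_A|\le M_A$ and $\|\delta_A\|_{2k}\lesssim(\varepsilon s)^3/\sqrt{N_A}$. Sample the signs from $\Xi$, sample $\zeta$ using $\tilde\kappa$, and output $h=x+\zeta$.

Expand $\E h^S=\sum_\cP\beta_\cP\E[(\kappa+\delta)^\cP x^{S\setminus\cup\cP}]$. The products with no factor $\delta$ give the sum in (\ref{eq:round}). Those with one factor $\delta$ have mean zero by orthogonality. A product containing two factors $\delta_Z,\delta_{Z'}$ has mean $O((\varepsilon s)^6/\sqrt{N_ZN_{Z'}})$ by H\"older's inequality, since all other factors have $L_{2k}$ norm $O(1)$. Finally, $1/N_Z\le\tau_S$ for every heavy $Z\subseteq S$.
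\end{proof}

\textbf{Admissible tensors.} A thin tensor $\theta$ of order $r\le k$ is \emph{admissible} if every $I$ with $1\in I\subseteq[r]$ satisfies one of the following conditions.
\begin{itemize}
\item[(A)] The tensor $\theta_I\theta_I^{\mathsf T}$, of order $2|I|$, is thin, and its proper flattenings have norm $O(1)$.
\item[(B)] Every row of $\theta_I$ satisfies $|\theta_z|^2\lesssim1/N_z$, and the indices of the nonzero rows are all heavy or all light.
\end{itemize}
The constant in the next lemma depends on the constants in this definition.

\begin{lemma}\label{lem:tilt}
Let $\theta$ be admissible of order $r$, and let $0<\varepsilon$ be sufficiently small. One can efficiently sample $h\in[-1,1]^X$ with
$$\E F(h)=\tfrac23(2k)^{1-r}\varepsilon\ip{c,\theta}+O(\varepsilon^2\Gamma).$$
\end{lemma}
\begin{proof}
Take independent signs $\xi^{(j)}_v$ for $2\le j\le r$ and $v\in X$. Let
$$x_v=\frac1{2k}\sum_{j=2}^r\xi_v^{(j)},\qquad g_u=\sum_{v_2,\dots,v_r}\theta(u,v_2,\dots,v_r)\prod_{j=2}^r\xi^{(j)}_{v_j}.$$
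Then $\|g_u\|_2\lesssim d^{-1/2}=\sqrt{N_{\{u\}}}/d^2$. Let $t=\varepsilon$ with probability $8/9$ and $t=-2\varepsilon$ with probability $1/9$, so that $\E t=2\varepsilon/3$ and $\E t^3=0$. Apply Lemma~\ref{lem:round} with $s=1$, $a_{\{u\}}=tg_u$, and $a_A=0$ for $|A|>1$. By (\ref{eq:tau}), the error term in (\ref{eq:round}) contributes $O(\varepsilon^2\Gamma)$ to $\E F(h)$.

We sort the packings by their number of members. The empty packing contributes $0$. Packings with one member give the main term. Packings with three members contribute $0$, since $\E t^3=0$. Larger packings contribute $O(\varepsilon^4/d^2)$ to $\E h^S$, and by (ii) they contribute nothing if $S$ is quadratic. So their total contribution is $O(\varepsilon^4\Gamma)$.

Consider packings $\{\{u\},\{v\}\}$. Their coefficient $\lambda$ is $0$ if $u,v$ touch, and $1$ otherwise. Expand $\E[g_ug_vx^{S\setminus\{u,v\}}]$. In a nonzero summand, for each position $j\ge2$, the two signs $\xi^{(j)}$ coming from $g_u$ and $g_v$ either have the same index or are both matched by signs coming from $x^{S\setminus\{u,v\}}$. Let $I$ consist of $1$ and the positions of the second kind. It follows that these packings contribute $\E t^2$ times a bounded combination of the numbers $\ip{c,e_I}$, where $1\in I\subseteq[r]$ and
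$$e_I(z,z')=\ip{\theta_z,\theta_{z'}}\cdot\mathbf 1(z_1\text{ does not touch }z'_1),\qquad z,z'\in X^I.$$
We show that $|\ip{c,e_I}|\lesssim\Gamma$.

In case (A), the tensor $e_I$ is thin, and its proper flattenings have norm $O(1)$ by Lemma~\ref{lem:touch}(d). Its entries are $O(1/d)$ and vanish on heavy tuples. So $\spn{e_I}\lesssim1$.

In case (B), $|e_I(z,z')|\lesssim(N_zN_{z'})^{-1/2}\le d^{-2}$. So (\ref{eq:tau}) covers the terms that are not quadratic. Suppose that $(z,z')$ lists a quadratic term $S$ with components $A,A'$. If the nonzero rows are heavy, then a nonzero entry arises only when $z$ and $z'$ list the two components. In that case $|e_I(z,z')|\lesssim\tau_S$, and we are done.

If the nonzero rows are light, then each of $z,z'$ must meet both components. Let $M(A,A')=M(A',A)$ be the sum of $e_I(z,z')$ over the listings of $S$, and let $M$ be zero on all other pairs. Let $m_{ab}$ be the mass of $\theta$ on the tuples that contain both $a$ and $b$. Since $|\ip{\theta_z,\theta_{z'}}|\le|\theta_z|^2+|\theta_{z'}|^2$,
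$$|M(A,A')|\lesssim\sum_{a\in A,\,b\in A'}m_{ab}.$$
We have $\sum_bm_{ab}\lesssim1/d$, and each $b$ lies in $O(d)$ heavy sets. So the absolute row sums of the symmetric matrix $M$ are $O(1)$, and $\|M\|\lesssim1$. Every slice of $M$ has $O(d^3)$ nonzero entries, each $O(d^{-2})$, so $M$ is thin. Lemma~\ref{lem:touch}(c) gives $\spn M\lesssim1$. The quadratic terms therefore contribute $\frac12\ip{c,M}=O(\Gamma)$.
\end{proof}

The \emph{pattern} of a tuple is the family of sets of positions on which it is heavy. The pattern determines which positions form the components.

\begin{lemma}\label{lem:adm}
\emph{(a)} A tensor of order $r\le k$ with $\spn\theta\le1$ is a sum of two admissible tensors.

\emph{(b)} Let $\theta$ be a thin tensor of order $r\le k$, supported on tuples with distinct entries and a common pattern. Suppose that $|\theta_z|^2\lesssim d^{-2}$ for every light row index $z$ of every flattening. Let $I_0$ be the component of position $1$. If $\|\theta_{I_0}\|\lesssim1$, or if all rows of $\theta_{I_0}$ satisfy $|\theta_z|^2\lesssim1/N_z$, then $\theta$ is admissible.
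\end{lemma}
\begin{proof}
Note first that if $\theta$ is thin and $\|\theta_I\|\lesssim1$, then $\theta_I\theta_I^{\mathsf T}$ is thin. Indeed, up to transposition, each of its slices is a slice of $\theta_I$ multiplied by $\theta_I^{\mathsf T}$.

(a) Split $\theta$ into its restrictions to heavy and to light tuples. By Lemma~\ref{lem:touch}(b), the first has $\spn\cdot\lesssim1$, and hence so does the second. Let $\theta$ now denote either part. The set $I=[r]$ satisfies (B). For $I\ne[r]$, we check (A). A proper flattening of $\theta_I\theta_I^{\mathsf T}$ has the form
$$M\big((z,z'),(w,w')\big)=\sum_y\theta(z,w,y)\,\theta(z',w',y).$$
Here $(z,w)$ and $(z',w')$ are two splittings of the positions in $I$, and $y$ fills the positions outside $I$. Either $z$ and $w'$ are both nonempty, or $z'$ and $w$ are. By symmetry, assume the former. Let $M_1$ be the flattening of $\theta$ with rows $z$ and columns $(w,y)$. Let $M_2$ be the flattening with rows $(y,z')$ and columns $w'$. Both are proper, and $M=(M_1\otimes\mathrm{Id}_{z'})(\mathrm{Id}_w\otimes M_2)$. So $\|M\|\lesssim1$.

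(b) Let $1\in I$. If $I$ is light in the pattern, then (B) holds. Otherwise $I\subseteq I_0$. If $I\ne I_0$, then $I$ touches its complement, and $\|\theta_I\|\lesssim1$ by Lemma~\ref{lem:touch}(b). Whenever $I$ is heavy and $\|\theta_I\|\lesssim1$, Lemma~\ref{lem:touch}(c) applied to $\theta_I\theta_I^{\mathsf T}$ gives (A). In the only remaining case, $I=I_0$ and (B) holds by assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The algorithm samples one point from each of the distributions constructed below, adds the point $h=0$, and returns the best point. Let $G\ge0$ be the largest value of $\E F(h)$ among these candidates. We first show that $\Gamma\lesssim G$. If $\Gamma$ is attained by a tensor with $\spn\theta\le1$, we split it by Lemma~\ref{lem:adm}(a) and go to part IV. In parts I--III, we assume that $\Gamma=\ip{c,e}$ with $\loc e\le1$.

\medskip
I. Represent each term by one tuple, and split $e$ into $O(1)$ tensors according to order and pattern. By (\ref{eq:L1}), these tensors and all their restrictions are thin, and their light rows have mass at most $d^{-2}$. We may choose which element of each term comes first.

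If a term has a light component, we start with an element of that component. Then Lemma~\ref{lem:adm}(b) applies directly. If a term is heavy or quadratic, we start with an element of its anchor. Then Lemma~\ref{lem:adm}(b) applies by (\ref{eq:L2}).

Next consider a pattern with components $I_1,\dots,I_m$, all heavy, where $m\ge4$. For $i\in\{2,3,4\}$, an \emph{$i$-line} is a maximal set of remaining tuples that agree outside $I_i$. While there is a nonempty $i$-line with at most $d$ tuples, remove its tuples and put them in class $i$. This process removes all tuples. Otherwise, starting from a remaining tuple and varying $I_2$, then $I_3$, then $I_4$, we would find more than $d^3$ terms with a common variable. In class $i$, each column of the flattening with rows $I_i$ has at most $d$ nonzero entries. By Lemma~\ref{lem:touch}(a), this flattening has norm $O(1)$. After moving a position of $I_i$ to the front, we can apply Lemma~\ref{lem:adm}(b).

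\medskip
II. We are left with the terms that have exactly three components, all heavy. Fix the sizes of the components, and write the corresponding tensor as $\theta(A_1,A_2,A_3)$, where the $A_i$ range over heavy sets of these sizes. We call $A_i$ the index in \emph{mode} $i$. For any such array $\psi$, let $\psi^{(i)}$ be the flattening with rows $A_i$. Let $\psi^\circ$ be the restriction of $\psi$ to triples in which no two sets touch.

Let $\nu_{i,A}$ be the length of row $A$ of $\theta^{(i)}$. By (\ref{eq:L1}),
\begin{equation}\label{eq:nu}
\sum_{A\supseteq Z}\nu_{i,A}^2\le N_Z/d^4.
\end{equation}
A nonzero column of $\theta^{(i)}$ is indexed by a light set, so it has at most $d^2$ nonzero entries. A row with $N_A<bd^2$ has mass at most $b/d^2$. By Lemma~\ref{lem:touch}(a),
\begin{equation}\label{eq:lowrows}
\text{the rows of $\theta^{(i)}$ with $N_A<bd^2$ form a matrix of norm at most $\sqrt b$.}
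\end{equation}

Let $b_0\ge64$ be a constant chosen in part IV, and let $b_j=2^jb_0$. Starting from $\psi_0=\theta$, we cycle through the three modes. At step $j$, in mode $i$, let $M$ be the matrix $\psi_j^{(i)}$ with the rows $N_A<b_jd^2$ replaced by zeros. Let $\Pi_j$ be the orthogonal projection onto the span of the left singular vectors of $M$ with singular values above $\sqrt{b_j}$. Put
$$\psi_{j+1}^{(i)}=\Pi_j\psi_j^{(i)}=\Pi_jM,\qquad\varphi_j=\psi_j-\psi_{j+1}.$$
Once $b_j>d$, we have $\psi_{j+1}=0$. Since $\theta=\theta^\circ$, we get $\theta=\sum_j\varphi_j^\circ$, with $O(1+\log d)$ summands.

The matrix $\Pi_jM$ is also $M$ multiplied on the right by a projection. A step in another mode multiplies $\psi^{(i)}$ on the right by a projection as well. So every $\psi_j^{(i)}$ arises from $\theta^{(i)}$ by erasing rows and multiplying on the right by a contraction. In particular, its row $A$ has length at most $\nu_{i,A}$, and it satisfies (\ref{eq:lowrows}). If step $j$ is in mode $i$, it follows that
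\begin{equation}\label{eq:proj}
\|\varphi_j^{(i)}\|\le2\sqrt{b_j},\qquad \Pi_j(A,A)\le\nu_{i,A}^2/b_j.
\end{equation}
The second bound uses $b_j\Pi_j\preceq MM^{\mathsf T}$. Also, $\Pi_j$ is supported on sets with $N_A\ge b_jd^2$.

Projections in different modes commute, so $\Pi_j$ fixes $\psi_{j+1},\psi_{j+2},\psi_{j+3}$. Let $\psi$ be one of these arrays. By Cauchy--Schwarz, (\ref{eq:proj}) and (\ref{eq:nu}), every variable $a$ and every column $y$ satisfy
\begin{equation}\label{eq:spread}
\sum_{A\ni a}\psi^{(i)}(A,y)^2\le\frac1{b_jd}\sum_A\psi^{(i)}(A,y)^2.
\end{equation}
For $j\ge3$, both $\psi_j$ and $\psi_{j+1}$ satisfy this inequality in all three modes, with $b_j/8$ in place of $b_j$. This has two consequences for $\varphi_j$, $j\ge3$.
\begin{itemize}
\item[(P)] For variables $a,a'$ and modes $i\ne i'$, the mass on the triples with $a\in A_i$ and $a'\in A_{i'}$ is $O(1/(b_jd^2))$. To see this, sum (\ref{eq:spread}) over the columns with $a'\in A_{i'}$ and use (\ref{eq:nu}).
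\item[(T)] The mass on the triples in which $A_i=A$ and some two sets touch is $O(\nu_{i,A}^2/b_j)$. Indeed, some $A_{i'}$ with $i'\ne i$ then touches one of the other two sets. Once those two are fixed, $A_{i'}$ must contain one of $O(d)$ variables. Apply (\ref{eq:spread}) in mode $i'$.
\end{itemize}

For $j\le2$, the mass in (P) is $O(d^{-2})$. For an array $\psi$ in which one of the modes $i,i'$ has been projected, the same proof applies. If neither has, the mass is at most that of $\theta$, which is at most $d^{-2}$ by (\ref{eq:L1}). A light row of $\varphi_j^\circ$ must involve two modes, so it has mass $O(d^{-2})$. By (\ref{eq:proj}), Lemma~\ref{lem:touch}(d) and Lemma~\ref{lem:adm}(b), the tensors $\varphi_0^\circ,\varphi_1^\circ,\varphi_2^\circ$ are admissible after their positions are permuted. The constants here depend on $b_0$.

\medskip
III. Fix $j\ge3$ with $\varphi=\varphi_j\ne0$, and write $b_j=s^4$. We construct $h$ such that
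\begin{equation}\label{eq:core}
\E F(h)=\varepsilon_1^3s^7\ip{c,\varphi^\circ}+O(s^6\Gamma).
\end{equation}
Here $\varepsilon_1>0$, and all hidden constants in this part, are independent of $b_0$.

Rename the modes so that step $j$ is in mode $1$. The projections $\Pi,\Pi'$ of the two previous steps act in modes $2,3$ and fix $\varphi$. Since $b_j/8\ge s^2$, the array $\varphi$ and both projections involve only sets from $\cH_s$. In particular, $s^2\le d$. Take independent sign vectors $\xi,\xi'$ indexed by heavy sets, and let
$$a_A=\varepsilon_1s\Big(\sum_{A',A''}\varphi(A,A',A'')\,\xi_{A'}\xi'_{A''}+s^2(\Pi\xi)_A+s^2(\Pi'\xi')_A\Big).$$
Entries indexed by sets of the wrong size are read as zero. Put $\nu_A^2=\sum_i\nu_{i,A}^2$. By (\ref{eq:proj}) and (\ref{eq:nu}), $\|a_A\|_2\lesssim\varepsilon_1s\nu_A\lesssim\varepsilon_1s\sqrt{N_A}/d^2$. So for a small constant $\varepsilon_1$ we can apply Lemma~\ref{lem:round} with $x=0$. Its error term contributes $O(s^6\Gamma)$. Packings with one member contribute $0$, since $\E a_A=0$.

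\emph{Two members.} The covariance matrix of $a$ is
$$\Sigma=\varepsilon_1^2s^2\big(\varphi^{(1)}\varphi^{(1)\mathsf T}+s^4\Pi+s^4\Pi'\big).$$
It has norm $O(s^6)$ and entries $O(s^2/d)$. Its row $A$ has mass at most $\|\Sigma\|\,\Sigma(A,A)\lesssim s^8\nu_A^2$, so $\Sigma/s^6$ is thin. Let $M$ equal $\Sigma$ on pairs that do not touch, $\lambda_{\{A,A'\}}\Sigma(A,A')$ on touching pairs that form a two-member packing, and $0$ elsewhere. The contribution of these packings is $\frac12\ip{c,M}$.

Lemma~\ref{lem:touch}(b) gives $\|M-\Sigma\|\lesssim s^6$. Then Lemma~\ref{lem:touch}(c) bounds all proper flattenings of $M$ by $O(s^6)$. By (ii), $M(A,A')\ne0$ implies $N_{A\cup A'}\le s^2d^2$, so $|M(A,A')|\lesssim s^3/\sqrt{N_{A\cup A'}}$. Thus $\spn M\lesssim s^6$, and the contribution is $O(s^6\Gamma)$.

\emph{Three members.} Expand a product of three $a$'s. By the symmetries $\xi\mapsto-\xi$ and $\xi'\mapsto-\xi'$, only products that use each of the three summands once can have nonzero mean. As $\Pi$ and $\Pi'$ fix $\varphi$, such a product has mean $\varepsilon_1^3s^7\varphi(A_1,A_2,A_3)$. By (i), the contribution is
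$$\varepsilon_1^3s^7\big(\ip{c,\varphi^\circ}+\ip{c,e'}\big),\qquad e'_S=\sum\lambda_{\{A_1,A_2,A_3\}}\varphi(A_1,A_2,A_3).$$
The sum is over the $O(1)$ ordered partitions of $S$ into three sets from $\cH_s$, some two of which touch. We claim that $\loc{e'}\lesssim1/s$.

To check (\ref{eq:L1}), consider the triples whose union contains $Z$. Those in which $Z$ lies inside one set have mass $O(N_Z/(s^4d^4))$, by (T) and (\ref{eq:nu}). Those in which $Z$ meets two sets have mass $O(1/(s^4d^2))$ by (P), which is no larger.

To check (\ref{eq:L2}), suppose that $e'_S\ne0$ and $\alpha(S)=A$. Since $S$ has at most two components, (ii) shows that one of them is outside $\cH_s$. Hence $N_A<s^2d^2$. So $A$ is not contained in a member of $\cH_s$, and it meets two sets of every triple that covers it. By (P), the left hand side of (\ref{eq:L2}) is $O(1/(s^4d^2))=O(1/(s^2N_A))$. This proves the claim, and $s^7\ip{c,e'}=O(s^6\Gamma)$.

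\emph{Four or more members.} Since $\|a_A\|_2\lesssim s/\sqrt d\le1$, these packings contribute $O(s^4/d^2)$ to $\E h^S$. If $S$ is quadratic and both its components are in $\cH_s$, they contribute nothing, by (ii). For all other terms, $\tau_S\ge1/(s^2d^2)$. By (\ref{eq:tau}), the total is $O(s^6\Gamma)$. This proves (\ref{eq:core}).

\medskip
IV. By (\ref{eq:core}), $\ip{c,\varphi_j^\circ}\lesssim b_j^{-1/4}(G+\Gamma)$ for $j\ge3$. These bounds form a geometric series. Fix $b_0$ so large that their sum, over all $j\ge3$ and all sizes of the components, is at most $(G+\Gamma)/4$. The rest of the maximizer consists of $O(1)$ admissible tensors. By Lemma~\ref{lem:tilt}, each of them satisfies $\ip{c,\theta}\lesssim G/\varepsilon+\varepsilon\Gamma$. So
$$\Gamma\le(G+\Gamma)/4+O(G/\varepsilon+\varepsilon\Gamma).$$
Taking $\varepsilon$ to be a small constant gives $\Gamma\lesssim G$. By (\ref{eq:tau}), $L\lesssim d^2G$.

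Finally, let $w_A$ be optimal vectors for $\Sdp$. Apply Lemma~\ref{lem:round} with $s=1$, $x=0$ and $a_A=\varepsilon_0\ip{w_A,\xi}/d$, where $\xi$ is a vector of random signs. For a quadratic term, (i) and (ii) give
$$\E h^{A\cup A'}=\varepsilon_0^2\ip{w_A,w_{A'}}/d^2+O(\tau_{A\cup A'}).$$
For every other term, $\E h^S=O(d^{-2})$, because $\E a_A=0$ and $\|a_A\|_2\le1/d$. So $G\ge\varepsilon_0^2\,\Sdp/d^2-O(\Gamma)$. Hence $\Sdp\lesssim d^2G$ as well.
\end{proof}

\begin{remark}
We described the algorithm in exact arithmetic. By (\ref{eq:tau}), $\Gamma\gtrsim d^{-3}\sum_S|c_S|$. So inverse polynomial accuracy suffices in the semidefinite programs, the projections, the series in Lemma~\ref{lem:trunc}, and the sampling. To compute $\Pi_j$ stably, one may raise its singular value threshold by a factor of at most $2$ so that it falls in a gap of the spectrum.
\end{remark}

\section{Theorem~\ref{thm:hard}}

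\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ such that, for every sufficiently large $B$, it is NP-hard to approximate $\Opt-\Avg$ within a factor $cB^{2/3}$ on $B$-bounded occurrence instances of arity at most $8$ with $0/1$ payoffs. In particular, unless $\mathrm{NP}=\mathrm{RP}$, the dependence on $B$ in Theorem~\ref{thm:main} is optimal for every $k\ge8$.
\end{theorem}

\begin{proof}
I. We first construct a sparse quartic form for which it is hard to tell whether it takes a large positive value or no positive value at all. We use two known results.

First, there are constants $\Delta,\gamma>0$ for which the following problem is NP-hard (Papadimitriou and Yannakakis, 1991; Arora et al., 1998). Given a graph $([m],E)$ of maximum degree at most $\Delta$ and a number $t_0\in[0,|E|]$, decide whether its maximum cut is at least $t_0+\gamma m$ or at most $t_0-\gamma m$.

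Second, for every $m$ one can construct in polynomial time a bounded degree expander $([m],E')$; see Dinur (2007, Section 2). Such a graph satisfies $\sum_{ij\in E'}(z_i-z_j)^2\gtrsim\sum_iz_i^2$ whenever $\sum_iz_i=0$.

The cut defined by $\sigma\in\{\pm1\}^m$ has size $(|E|-\sum_{ij\in E}\sigma_i\sigma_j)/2$. So, by scaling and rounding, we get integers $K_1>0$ and $t$ of bounded size such that the maximum of
$$R(\sigma)=-K_1\sum_{ij\in E}\sigma_i\sigma_j-tm$$
is at least $m$ in the YES case and at most $-m$ in the NO case. Orient $E$ arbitrarily. For a large integer constant $K_2$, let
$$Q(x)=-K_1\sum_{ij\in E}x_i^3x_j-t\sum_ix_i^4-K_2\sum_{ij\in E'}(x_i^2-x_j^2)^2.$$
In the YES case, $Q(\sigma)=R(\sigma)\ge m$ for some $\sigma\in\{\pm1\}^m$.

In the NO case, $Q\le0$ on all of $\R^m$. By homogeneity, it suffices to check this when $\sum_ix_i^2=m$. Write $x_i=\sigma_i|x_i|$ and $U=\sum_i(x_i^2-1)^2$. We have
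$$\big||x_i|^3|x_j|-1\big|\le|x_i^4-1|+|x_j^4-1|,\qquad\sum_i|x_i^4-1|\le2\sqrt{mU}+U.$$
So the first two terms of $Q(x)$ total at most $R(\sigma)+O(\sqrt{mU}+U)$. Since $R(\sigma)\le-m$, this is at most $O(U)$. By expansion, the last term is at most $-\Omega(K_2U)$. So $Q(x)\le0$ if $K_2$ is large enough.

\medskip
II. We now replace each variable by many copies, in the spirit of Trevisan (2001), and encode each copy by two vertices, as in Makarychev (2013). For $i\in[m]$ and $l\in[r]$, create a pair of vertices, and let $y_{i,l}=\pm1$ record their order. Every assignment of these signs is attained by some ordering. In a random ordering, the signs are independent and uniform.

Put $x_i=r^{-1}\sum_ly_{i,l}$. Expand $r^4Q(x)$ as a sum, with repetitions, of signed products of four $y$'s. For each signed product, add the constraint that it equals $1$. Every constraint has arity at most $8$, and every vertex occurs in $O(r^3)$ constraints. So we may take $r=\Theta(B^{1/3})$.

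The value of an ordering is a constant plus $r^4Q(x)/2$. For a random ordering, $\E x_i^4\le3/r^2$, so $|\E Q(x)|\lesssim m/r^2$ by H\"older's inequality. Therefore $\Opt-\Avg=\Omega(mr^4)$ in the YES case, while $\Opt-\Avg=O(mr^2)$ in the NO case. The ratio is $\Omega(r^2)=\Omega(B^{2/3})$.
\end{proof}

\section{Concluding remarks}

No ordering has advantage above $\Opt-\Avg$. Hence the best of $O_k(B^{2/3}\log(1/\delta))$ independent runs achieves half of the advantage guaranteed by Theorem~\ref{thm:main} with probability at least $1-\delta$.

Two questions remain. Our lower bound multiplies four comparisons and so needs eight vertices; we do not show that the exponent $2/3$ is optimal for $4\le k\le7$. Also, the local search of Makarychev (2013) runs in nearly linear time for fixed $k$ and $B$. It would be interesting to attain the factor $B^{2/3}$ with an algorithm of comparable speed and simplicity.

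\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Alon, N., Babai, L. and Itai, A. (1986). A fast and simple randomized parallel algorithm for the maximal independent set problem. \emph{J. Algorithms} 7.
\item Arora, S., Lund, C., Motwani, R., Sudan, M. and Szegedy, M. (1998). Proof verification and the hardness of approximation problems. \emph{J. ACM} 45.
\item Barak, B., Moitra, A., O'Donnell, R., Raghavendra, P., Regev, O., Steurer, D., Trevisan, L., Vijayaraghavan, A., Witmer, D. and Wright, J. (2015). Beating the random assignment on constraint satisfaction problems of bounded degree. \emph{APPROX}. arXiv:1505.03424.
\item Berger, B. and Shor, P. (1990). Approximation algorithms for the maximum acyclic subgraph problem. \emph{SODA}.
\item Charikar, M., Makarychev, K. and Makarychev, Y. (2007). On the advantage over random for maximum acyclic subgraph. \emph{FOCS}.
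\item Charikar, M. and Wirth, A. (2004). Maximizing quadratic programs: extending Grothendieck's inequality. \emph{FOCS}.
\item Dinur, I. (2007). The PCP theorem by gap amplification. \emph{J. ACM} 54.
\item Guruswami, V., H{\aa}stad, J., Manokaran, R., Raghavendra, P. and Charikar, M. (2011). Beating the random ordering is hard: every ordering CSP is approximation resistant. \emph{SIAM J. Comput.} 40.
\item Guruswami, V. and Zhou, Y. (2012). Approximating bounded occurrence ordering CSPs. \emph{APPROX}. ECCC TR12-074.
\item Haagerup, U. and Musat, M. (2007). On the best constants in noncommutative Khintchine-type inequalities. \emph{J. Funct. Anal.} 250.
\item H{\aa}stad, J. (2000). On bounded occurrence constraint satisfaction. \emph{Inform. Process. Lett.} 74.
\item Makarychev, K. (2013). Local search is better than random assignment for bounded occurrence ordering $k$-CSPs. \emph{STACS}. arXiv:1210.1890.
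\item Makarychev, K., Makarychev, Y. and Zhou, Y. (2015). Satisfiability of ordering CSPs above average is fixed-parameter tractable. \emph{FOCS}. arXiv:1503.03851.
\item O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.
\item Papadimitriou, C. and Yannakakis, M. (1991). Optimization, approximation, and complexity classes. \emph{J. Comput. System Sci.} 43.
\item Trevisan, L. (2001). Non-approximability results for optimization problems on bounded degree instances. \emph{STOC}.
\end{list}

\end{document}
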